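\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ds}{D^{\sharp}_{\chi}}
\newcommand{\As}{A^{\sharp}_{\chi}}
\newcommand{\detg}{{\det}_{\mathrm{gr}}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{A short proof of the functional equations of Selberg and Ruelle zeta functions for non-unitary twists}
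\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spilioti proved functional equations and a determinant formula for the Selberg and Ruelle zeta functions of a closed odd-dimensional hyperbolic manifold, twisted by an arbitrary finite-dimensional representation of the fundamental group. We obtain these results by inserting elementary test functions into a single trace formula, which we prove. No heat kernel estimates or asymptotic expansions are needed. The meromorphic continuation of the zeta functions and the regularity of the eta function at zero come out of the same argument.
\end{abstract}

\section{Introduction}

Let $X=\Gamma\backslash\H^d$ be a closed hyperbolic manifold of dimension $d=2n+1\ge3$. Here $\H^d=G/K$, the pair $(G,K)$ is $(\SO^0(d,1),\SO(d))$ or $(\Spin(d,1),\Spin(d))$, and $\Gamma\subset G$ is discrete, cocompact and torsion-free. Fix an Iwasawa decomposition $G=KAN$. Write $M$ for the centralizer of $A$ in $K$, $\overline{\mathfrak n}$ for the negative root space, and $H$ for the positive unit vector in the Lie algebra of $A$. Each $\gamma\neq e$ in $\Gamma$ is conjugate in $G$ to some $m_\gamma a_\gamma\in MA$ with $a_\gamma=\exp(l(\gamma)H)$, where $l(\gamma)>0$ is the length of the corresponding closed geodesic.

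Let $\sigma$ and $\chi$ be finite-dimensional complex representations of $M$ and $\Gamma$. We do not assume that $\chi$ is unitary. For large $\Re s$, the Selberg and Ruelle zeta functions are the following products over prime conjugacy classes:
\begin{align*}
Z(s;\sigma)&=\prod_{[\gamma]}\prod_{k\ge0}\det\Big(\Id-\chi(\gamma)\otimes\sigma(m_\gamma)\otimes S^k\big(\Ad(m_\gamma a_\gamma)|_{\overline{\mathfrak n}}\big)e^{-(s+n)l(\gamma)}\Big),\\
R(s;\sigma)&=\prod_{[\gamma]}\det\big(\Id-\chi(\gamma)\otimes\sigma(m_\gamma)e^{-sl(\gamma)}\big).
\end{align*}
The twist $\chi$ is fixed throughout, and we put $v=\dim(V_\chi)\Vol(X)$.

For unitary twists the theory is classical. Gangolli \cite{Ga} proved the functional equation for trivial $\sigma$. Millson \cite{Mi} and Moscovici and Stanton \cite{MS} found the relation with eta invariants, and Fried \cite{Fr} the relation with analytic torsion. Bunke and Olbrich \cite{BO} treated all $\sigma$ by means of a wave trace formula.

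M\"uller \cite{Mu} extended the trace formula to non-unitary twists. Building on this, Spilioti continued the zeta functions meromorphically \cite{Sp1} and proved the functional equations and the determinant formula \cite{Sp2}. Shen \cite{Sh} obtained functional equations for arbitrary twists on more general locally symmetric spaces, using M\"uller's trace formula and Bismut's formula for orbital integrals. Deitmar \cite{Dei} derived the meromorphic continuation from a Lefschetz formula. A recent survey is \cite{Sp3}.

Our purpose is to give a simpler proof of the main results of \cite{Sp2}, which we now state. Let $w$ be the non-trivial element of the restricted Weyl group, and let $P_\sigma$ be the Plancherel polynomial (Section 2).

\begin{theorem}\label{T1}
If $w\sigma\cong\sigma$, then
\begin{equation}\label{FE}
\frac{Z(s;\sigma)}{Z(-s;\sigma)}=\exp\Big(-4\pi v\int_0^sP_\sigma(r)\,dr\Big).
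\end{equation}
\end{theorem}

For general $\sigma$ the functional equation relates $\sigma$ to $w\sigma$ and involves the eta function of a twisted Dirac operator $\Ds(\sigma)$ (Theorem \ref{Tb}). Let $\sigma_p$ be the representation of $M$ on $\Lambda^p\C^{2n}$. As in \cite[Section 6]{Sp2}, put
\begin{equation}\label{etatilde}
R^s(s;\sigma)=\frac{R(s;\sigma)}{R(s;w\sigma)},\qquad
\eta\big(\widetilde{\Ds(\sigma)}\big)=\sum_{p=0}^{2n}(-1)^p\eta\big(0,\Ds(\sigma_p\otimes\sigma)\big).
\end{equation}

\begin{theorem}\label{T2}
For every $\sigma$,
\[
R^s(s;\sigma)\,R^s(-s;\sigma)=e^{2\pi i\,\eta(\widetilde{\Ds(\sigma)})}.
\]
\end{theorem}

The last result involves the graded Laplace-type operators $\As$ of Section 4 and the constant
\[
C_\sigma=(-1)^{n+1}\pi(d+1)\dim(V_\sigma)\frac{v}{\Vol(S^d)}.
\]

\begin{proposition}\label{P1}
If $w\sigma\cong\sigma$, then
\[
R(s;\sigma)=e^{C_\sigma s}\prod_{p=0}^{2n}\detg\big(\As(\sigma_p\otimes\sigma)+(s+n-p)^2\big)^{(-1)^p}.
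\]
\end{proposition}

The hypothesis $w\sigma\cong\sigma$ is ``case (a)'' of \cite[Sections 5 and 7]{Sp2}, in which these two formulas are proved there. We allow reducible $\sigma$, so the symmetrized formulas of ``case (b)'' follow by taking $\sigma\oplus w\sigma$.

The proof in \cite{Sp2} starts from the heat trace formulas and the resolvent identities of \cite{Sp1}. It uses Gaussian bounds and short-time expansions of heat kernels, the theorems of Bismut--Freed and Grubb--Seeley, a non-self-adjoint Weyl law, and the asymptotics of regularized determinants. We use none of these, and we assume no result of \cite{Sp1,Sp2}. Our inputs are classical harmonic analysis on $G$, basic elliptic theory, finite propagation speed and Lidskii's theorem.

We merge the spectra of the Laplace and Dirac operators into one divisor and prove one trace formula for it. A cut-off exponential then gives the functional equation up to a constant. The test function $t_+^{z-1}e^{-st}$, which the identity term does not see, identifies the constant with the eta invariant. This step replaces the hardest analysis in \cite{Sp2}.

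The individual devices are known. The trace formula is proved along the lines of \cite{BO} and \cite{Mu}. The cut-off argument is due to Gangolli \cite{Ga}; see also \cite{Pa}. The one-sided test function comes from the work of Deninger \cite{Den} and Schr\"oter and Soul\'e \cite{SS} on the Riemann zeros, and similar series for Selberg zeta functions are studied in \cite{FJS}. Recovering an eta function from two opposite spectral cuts is a standard idea \cite{Wo}. The Mellin transform computation in Section 7 is essentially Fried's \cite{Fr}. What we contribute is the combination, in particular the proof of Theorem \ref{Tb}, which we have not seen elsewhere.

Sections 2 and 3 collect classical facts. Section 4 introduces the operators and proves the trace formula. Theorem \ref{T1}, Theorem \ref{T2} and Proposition \ref{P1} are proved in Sections 5, 6 and 7.

\section{Preliminaries}

\subsection{Representations of $K$ and $M$}

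Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition and $\Omega$ the Casimir element, normalized by the metric of curvature $-1$. Let $\nu_\sigma\in\R^n$ be the highest weight of $\sigma\in\widehat M$, and put
\[
\rho_{\mathfrak m}=(n-1,\dots,1,0),\qquad
c(\sigma)=|\nu_\sigma+\rho_{\mathfrak m}|^2-|\rho_{\mathfrak m}|^2-n^2 .
\]
The element $w$ changes the sign of the last coordinate of $\nu_\sigma$.

Let $S$ be the spinor module of $\mathfrak p$, with Clifford multiplication $\cl(e)^2=-|e|^2$. The half-spin representations $S^\pm$ are the $\pm i$-eigenspaces of $\cl(H)$. We need the following consequences of Weyl's character formula \cite[Proposition 1.1]{BO} for $\sigma\in\widehat M$.
\begin{itemize}
\item \textbf{Case (a):} $w\sigma=\sigma$. There are representations $\tau^\pm$ of $K$ with $\sigma=(\tau^+-\tau^-)|_M$.
\item \textbf{Case (b):} $w\sigma\ne\sigma$. There are a sign $\epsilon(\sigma)$ and an irreducible representation $\tau(\sigma)=\tau(w\sigma)$ of $\Spin(d)$ with
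\[
\sigma-w\sigma=\epsilon(\sigma)(S^+-S^-)\otimes\tau(\sigma).
\]
Moreover $S\otimes\tau(\sigma)$ is a representation of $K$, and it splits as $\tau^+\oplus\tau^-$ with $\sigma+w\sigma=(\tau^+-\tau^-)|_M$.
\end{itemize}

\subsection{The principal series}

Write $a_t=\exp(tH)$. For $\sigma\in\widehat M$ and $\lambda\in\R$, let $\pi_{\sigma,\lambda}$ be the representation of $G$ by right translations on the functions $u\colon G\to V_\sigma^*$ with
\[
u(xma_tg)=e^{(n-i\lambda)t}\sigma^*(m)u(g),\qquad x\in N,\ m\in M.
\]
It is the contragredient of the representation induced from $\sigma\otimes e^{i\lambda}$, and $\Omega$ acts on it by $c(\sigma)-\lambda^2$. Let $\Theta_{\sigma,\lambda}$ be its character.

If $V$ is a representation of $K$, the $K$-invariant vectors of $\pi_{\sigma,\lambda}\otimes V$ are the plane waves
\begin{equation}\label{wave}
u(xa_tk)=e^{(n-i\lambda)t}\,k^{-1}\xi,\qquad \xi\in\Hom_M(V_\sigma,V).
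\end{equation}
We denote this finite-dimensional space by $U_{\sigma,\lambda}(V)$.

\subsection{Plancherel measure and orbital integrals}

For $\sigma\in\widehat M$ the Plancherel polynomial is
\[
P_\sigma(z)=\frac{(-1)^n}{2\Vol(S^d)}Q_\sigma(z),\qquad Q_\sigma(z)=W(z,\nu_\sigma+\rho_{\mathfrak m}),
\]
where
\[
W(x_0,\dots,x_n)=\prod_{0\le j<k\le n}\frac{x_j^2-x_k^2}{(n-j)^2-(n-k)^2}.
\]
It is even of degree $2n$, and $P_{w\sigma}=P_\sigma$. We extend $P_\sigma$ and $Q_\sigma$ additively to reducible $\sigma$.

For $\gamma\ne e$, let $n_\Gamma(\gamma)$ be the index of $\langle\gamma\rangle$ in the centralizer $\Gamma_\gamma$, and put
\[
\omega(\gamma)=\frac{l(\gamma)\,e^{-nl(\gamma)}}{n_\Gamma(\gamma)\det(\Id-\Ad(m_\gamma a_\gamma)|_{\overline{\mathfrak n}})}.
\]
Normalize the Haar measure so that $K$ has volume one and $G/K$ carries the Riemannian measure. For $K$-finite $f\in C_c^\infty(G)$, Harish-Chandra's inversion formulas are
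\begin{align}
f(e)&=\sum_{\sigma\in\widehat M}\int_\R\Theta_{\sigma,\lambda}(f)P_\sigma(i\lambda)\,d\lambda,\label{plan}\\
\int_{\Gamma_\gamma\backslash G}f(g^{-1}\gamma g)\,dg&=\omega(\gamma)\sum_{\sigma\in\widehat M}\tr\sigma(m_\gamma)\,\frac1{2\pi}\int_\R\Theta_{\sigma,\lambda}(f)e^{i\lambda l(\gamma)}\,d\lambda .\label{orb}
\end{align}
For the first see \cite[Theorem 13.2]{Kn}, with the constant from \cite[Section 2]{Pf}. For the second see \cite[Section 6]{Wa}. Neither involves $\chi$.

\section{The dynamical zeta functions}

From now on, sums over $[\gamma]$ run over all non-trivial conjugacy classes. Put $a_\sigma(\gamma)=\omega(\gamma)\tr\chi(\gamma)\tr\sigma(m_\gamma)$. Expanding the logarithm of the Euler product gives
\begin{equation}\label{logZ}
\log Z(s;\sigma)=-\sum_{[\gamma]}\frac{a_\sigma(\gamma)}{l(\gamma)}e^{-sl(\gamma)},\qquad
L(s;\sigma):=\frac{Z'}{Z}(s;\sigma)=\sum_{[\gamma]}a_\sigma(\gamma)e^{-sl(\gamma)}.
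\end{equation}
These series converge absolutely for large $\Re s$. Indeed, by cocompactness each class contains an element of word length $O(l(\gamma))$. Hence both $|\tr\chi(\gamma)|$ and the number of classes grow at most exponentially with the length.

Since $\det(\Id-\Ad(ma_t)|_{\overline{\mathfrak n}})=\sum_p(-1)^pe^{-pt}\tr\sigma_p(m)$ and $\sigma_{2n-p}\cong\sigma_p$, comparing logarithms gives
\begin{equation}\label{RZ}
R(s;\sigma)=\prod_{p=0}^{2n}Z(s-n+p;\sigma_p\otimes\sigma)^{(-1)^p}
=\prod_{p=0}^{2n}Z(s+n-p;\sigma_p\otimes\sigma)^{(-1)^p}.
\end{equation}

\section{The twisted operators and the trace formula}

Let $V$ be a unitary representation of $K$. Sections of the associated bundle over $\H^d$ are functions $u\colon G\to V$ with $u(gk)=k^{-1}u(g)$. An invariant operator $B$ on these sections also acts on the $V\otimes V_\chi$-valued sections that satisfy $u(\gamma g)=\chi(\gamma)u(g)$. This defines the twisted operator $B^\sharp_\chi$ on $X$.

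For $\sigma\in\widehat M$ consider the operator $-\Omega+c(\sigma)$ on the graded bundle with fibre $\tau^+\oplus\tau^-$. We call it $A(\sigma)$ in case (a) and $A(\sigma\oplus w\sigma)$ in case (b); in \cite{Sp2} both are indexed by $\sigma$. Direct sums define $A(\sigma)$ for every $w$-invariant $\sigma$.

The Dirac operator on the bundle with fibre $S\otimes\tau$ is $D_\tau=\sum_j\cl(e_j)e_j$, where an orthonormal basis $e_j$ of $\mathfrak p$ acts by left-invariant vector fields. In case (b) put $D(\sigma)=\epsilon(\sigma)D_{\tau(\sigma)}$, which is the sign convention of \cite{BO,Sp1}. Parthasarathy's formula \cite[(1.11)]{BO} then says that
\begin{equation}\label{parth}
D(\sigma)^2=A(\sigma\oplus w\sigma)\quad\text{as ungraded operators.}
\end{equation}
In case (a) let $D(\sigma)$ act on the zero bundle. Direct sums define $D(\sigma)$ for every $\sigma$, and $D(w\sigma)=-D(\sigma)$.

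Now fix any $\sigma$, and write $A=A(\sigma\oplus w\sigma)$ and $D=D(\sigma)$. Eigenvalues are always counted with algebraic multiplicity. We use Lidskii's theorem \cite[Theorem 3.7]{Si}: the eigenvalues of a trace class operator are absolutely summable, and their sum is the trace.

\begin{lem}\label{strip}
The operators $\Ds$ and $\As$ have compact resolvents. The eigenvalues $\lambda$ of $\Ds$, and the square roots $\lambda$ of the eigenvalues of $\As$, have bounded imaginary parts and satisfy $\sum(1+|\lambda|)^{-d-1}<\infty$.
\end{lem}

\begin{proof}
Choose a Hermitian metric and a unitary connection $\nabla$ on each twisted bundle. Then $\Ds$ is a bounded perturbation of a self-adjoint operator, so its eigenvalues have bounded imaginary parts.

Likewise $\As-\nabla^*\nabla$ has order at most one. If $\As u=\lambda^2u$ with $\|u\|=1$, and $x=\|\nabla u\|$, then
\[
|\Im\lambda|\max(x,|\Im\lambda|)\le|\lambda-x|\,|\lambda+x|\le C(1+x).
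\]
Hence $|\Im\lambda|\le\max(1,2C)$.

Both operators are elliptic of index zero, so the resolvent exists away from the eigenvalues. A power of the resolvent that has order $-d-1$ is of trace class, which gives the summability.
\end{proof}

In particular $\Ds$ has only a finite number $h(\sigma)$ of eigenvalues on the imaginary axis, zero included. Let $m_D(\lambda)$ be the multiplicity of $\lambda$ for $\Ds$. For $\Re z>d+1$ the eta function is
\[
\eta(z,\Ds(\sigma))=\sum_{\Re\lambda>0}\big(m_D(\lambda)-m_D(-\lambda)\big)\lambda^{-z}.
\]
All powers are taken with the principal branch. Using an Agmon angle, as in \cite{Sp2}, does not change the continued value at $z=0$.

The next computation goes back to \cite{MS,BO}.

\begin{lem}\label{dirac}
Let $q$ be an odd entire function and $\sigma'\in\widehat M$. The trace of $q(D_\tau)$ on $U_{\sigma',\lambda}(S\otimes\tau)$ equals $[(S^+-S^-)\otimes\tau:\sigma']\,q(\lambda)$.
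\end{lem}

\begin{proof}
Take $e_0=H$, and put $Y_j=[H,e_j]\in\mathfrak k$ for $1\le j\le2n$. Then $e_j+Y_j\in\mathfrak n$, and $Y_j$ acts on $S$ as $\frac12\cl(e_j)\cl(H)$. At the identity, the plane wave \eqref{wave} has derivative $(n-i\lambda)\xi$ along $H$ and $Y_j\xi$ along $e_j$. So $D_\tau$ acts on $\xi$ as $\lambda J+E$, where
\[
J=-i\cl(H),\qquad E=\sum_{j\ge1}\cl(e_j)\otimes\tau(Y_j).
\]
Here $J=\pm1$ on $S^\pm$, the matrix $E$ is self-adjoint, and $JE=-EJ$.

Writing $q(x)=xq_1(x^2)$, we get $q(D_\tau)=(\lambda J+E)\,q_1(\lambda^2+E^2)$. The term with $E$ anticommutes with $J$, so it has trace zero. Also $J$ has trace zero on each eigenspace of $E^2$ other than the kernel, because $E$ is invertible there. The trace is therefore $q(\lambda)\tr J$.
\end{proof}

Let $m_A(\mu)$ be the graded multiplicity of $\mu$ for $\As$. We merge the two spectra by setting
\[
m_\sigma(\lambda)=\tfrac12\big(m_A(\lambda^2)+m_D(\lambda)-m_D(-\lambda)\big)\quad(\lambda\ne0),\qquad m_\sigma(0)=m_A(0).
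\]
Modulo $2$, the number $m_A(\mu)$ is the multiplicity of $\mu$ for $(\Ds)^2$. This follows from \eqref{parth} for constituents of type (b), while those of type (a) occur twice in $A$. Hence the $m_\sigma(\lambda)$ are integers, and
\begin{equation}\label{sym}
m_{w\sigma}(\lambda)=m_\sigma(-\lambda),\qquad
\sum_{\Re\lambda=0}m_\sigma(\lambda)=\sum_{\mu\le0}m_A(\mu)\equiv h(\sigma)\pmod 2 .
\end{equation}

Fix $b>0$ such that $|\Im\lambda|\le b$ in Lemma \ref{strip} and the series \eqref{logZ} for $\sigma$ and $w\sigma$ converge absolutely at $s=b$. Call $\varphi\in C^{d+1}(\R)$ \emph{admissible} if
\[
\|\varphi\|:=\sum_{j\le d+1}\int_\R|\varphi^{(j)}(t)|\,e^{b|t|}\,dt<\infty,
\]
and put $\widehat\varphi(\lambda)=\int\varphi(t)e^{-i\lambda t}\,dt$.

\begin{prop}\label{trace}
For every admissible $\varphi$,
\begin{equation}\label{TF}
\sum_\lambda m_\sigma(\lambda)\widehat\varphi(\lambda)=I(\varphi)+\sum_{[\gamma]}\big(a_\sigma(\gamma)\varphi(l(\gamma))+a_{w\sigma}(\gamma)\varphi(-l(\gamma))\big),
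\end{equation}
where
\[
I(\varphi)=2v\int_\R\widehat\varphi(\lambda)P_\sigma(i\lambda)\,d\lambda=4\pi v\,\big(P_\sigma(\partial_t)\varphi\big)(0).
\]
\end{prop}

\begin{proof}
We have $|\widehat\varphi(\lambda)|\le C\|\varphi\|(1+|\lambda|)^{-d-1}$ for $|\Im\lambda|\le b$, and $|\varphi(t)|\le\|\varphi\|e^{-b|t|}$. So all terms are continuous in $\varphi$. We may therefore assume that $\varphi\in C_c^\infty(\R)$, that $\varphi$ is even or odd, and that $\sigma$ is irreducible. On $\H^d$ put
\begin{align*}
B&=A,& T&=\int\varphi(t)\cos(t\sqrt A)\,dt=\widehat\varphi(\sqrt A)&&\text{if $\varphi$ is even},\\
B&=D,& T&=\int\varphi(t)e^{-itD}\,dt=\widehat\varphi(D)&&\text{if $\varphi$ is odd}.
\end{align*}
In the even case, traces below are graded.

Since $\H^d$ is complete, $B$ is essentially self-adjoint. Its wave equation has finite propagation speed and a unique solution for arbitrary smooth data \cite{Ch}. As $\widehat\varphi$ decreases rapidly, $T$ is smoothing. Hence
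\[
Tu(g)=\int_G\kappa(g^{-1}g')u(g')\,dg'
\]
for all smooth sections $u$, with a $K$-biequivariant kernel $\kappa\in C_c^\infty(G,\End V)$. By uniqueness for the wave equation:
\begin{quote}
$(*)$ On any finite-dimensional $B$-invariant space of smooth sections, $T$ acts as the matrix function $\widehat\varphi(\sqrt A)$, respectively $\widehat\varphi(D)$.
\end{quote}
The operator $T^\sharp_\chi$ on $X$ has the smooth kernel $\sum_\gamma\kappa(g^{-1}\gamma g')\otimes\chi(\gamma)$, a locally finite sum. We compute its trace in two ways.

\emph{Spectral side.} A generalized eigenspace of $T^\sharp_\chi$ for a non-zero eigenvalue is finite-dimensional, consists of smooth sections, and is $B^\sharp_\chi$-invariant. It is thus spanned by generalized eigenvectors of $B^\sharp_\chi$. By $(*)$ and Lidskii's theorem, the trace is $\sum m_A(\mu)\widehat\varphi(\sqrt\mu)$, respectively $\sum m_D(\lambda)\widehat\varphi(\lambda)$. In both cases this is the left side of \eqref{TF}.

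\emph{Geometric side.} Let $f=\tr\kappa$. Integrating the kernel over the diagonal gives
\[
vf(e)+\sum_{[\gamma]}\tr\chi(\gamma)\int_{\Gamma_\gamma\backslash G}f(g^{-1}\gamma g)\,dg .
\]
By the equivariance of $\kappa$, the number $\Theta_{\sigma',\lambda}(f)$ is the trace of $T$ on $U_{\sigma',\lambda}(V)$. In the even case this space has graded dimension $[\sigma+w\sigma:\sigma']$, and $A$ acts on it by $\lambda^2+c(\sigma)-c(\sigma')$. In the odd case Lemma \ref{dirac} applies. So by $(*)$,
\[
\Theta_{\sigma',\lambda}(f)=[\sigma\pm w\sigma:\sigma']\,\widehat\varphi(\lambda),
\]
with the upper sign for even $\varphi$. Now \eqref{plan} and \eqref{orb} give the right side of \eqref{TF}.
\end{proof}

\section{Functional equations for the Selberg zeta function}

\begin{lem}\label{logder}
The function $Z(s;\sigma)$ extends meromorphically to $\C$, with order $m_\sigma(\lambda)$ at $s=-i\lambda$. There is a constant $\beta_\sigma$ such that
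\begin{equation}\label{FEbeta}
\frac{Z(s;\sigma)}{Z(-s;w\sigma)}=\beta_\sigma\exp\Big(-4\pi v\int_0^sP_\sigma(r)\,dr\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $l_0=\min l(\gamma)$. Choose a smooth function $\theta$ that equals $0$ for $t\le l_0/2$ and $1$ for $t\ge l_0$. The entire function $g(u)=\int\theta'(t)e^{-ut}\,dt$ decreases rapidly in vertical strips, and $g(0)=1$. For $\Re s>b$, formula \eqref{TF} with $\varphi(t)=\theta(t)e^{-st}$ reads
\[
L(s;\sigma)=\sum_\lambda m_\sigma(\lambda)\frac{g(s+i\lambda)}{s+i\lambda}.
\]
By Lemma \ref{strip} this series is meromorphic on $\C$. Its poles are simple, with the integer residues $m_\sigma(\lambda)$. This proves the first claim.

By \eqref{sym}, the same series gives
\[
L(s;\sigma)+L(-s;w\sigma)=\sum_\lambda m_\sigma(\lambda)\frac{g(s+i\lambda)-g(-s-i\lambda)}{s+i\lambda}
=\sum_\lambda m_\sigma(\lambda)\widehat\psi(\lambda),
\]
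where $\psi(t)=(\theta(t)+\theta(-t)-1)e^{-st}$. This function vanishes for $|t|\ge l_0$ and equals $-e^{-st}$ near $0$. By \eqref{TF} the sum is $I(\psi)=-4\pi vP_\sigma(s)$. Integrating and exponentiating gives \eqref{FEbeta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $w\sigma\cong\sigma$, then $A$ consists of two copies of $A(\sigma)$, so $m_\sigma(0)$ is even. Letting $s\to0$ in \eqref{FEbeta} gives $\beta_\sigma=(-1)^{m_\sigma(0)}=1$.
\end{proof}

\begin{thm}\label{Tb}
For every $\sigma$, the function $\eta(z,\Ds(\sigma))$ extends meromorphically to $\C$ and is regular at $z=0$. Moreover,
\begin{equation}\label{FEb}
\frac{Z(s;\sigma)}{Z(-s;w\sigma)}=(-1)^{h(\sigma)}e^{\pi i\,\eta(0,\Ds(\sigma))}\exp\Big(-4\pi v\int_0^sP_\sigma(r)\,dr\Big).
\end{equation}
\end{thm}

\begin{proof}
For $\Re s>b$ and $\Re z>d+2$, the function $\varphi(t)=t_+^{z-1}e^{-st}/\Gamma(z)$ is admissible, and $I(\varphi)=0$. So \eqref{TF} reads
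\begin{equation}\label{hur}
\sum_\lambda m_\sigma(\lambda)(s+i\lambda)^{-z}=\frac1{\Gamma(z)}\sum_{[\gamma]}a_\sigma(\gamma)\,l(\gamma)^{z-1}e^{-sl(\gamma)}.
\end{equation}
The right side is entire in $z$. By \eqref{logZ} it equals $-z\log Z(s;\sigma)+O(z^2)$.

We now move $s$ to $0$. Choose $\delta>0$ such that $m_\sigma(\lambda)=0$ for $0<|\Re\lambda|\le\delta$, and let $\Sigma$ be the strip $|\Im s|<\delta$. The series
\[
F_\sigma(z,s)=\sum_{\Re\lambda\ne0}m_\sigma(\lambda)(s+i\lambda)^{-z}
\]
is holomorphic for $\Re z>d+1$ and $s\in\Sigma$, because none of the numbers $s+i\lambda$ is real. It omits only finitely many terms of \eqref{hur}, so $F_\sigma(\cdot,s_0)$ is entire for any fixed $s_0>b$. Since $\partial_sF_\sigma(z,s)=-zF_\sigma(z+1,s)$, Taylor's formula gives
\begin{align*}
F_\sigma(z,s)={}&\sum_{j<k}\binom{-z}{j}(s-s_0)^jF_\sigma(z+j,s_0)\\
&+k\binom{-z}{k}\int_{s_0}^s(s-r)^{k-1}F_\sigma(z+k,r)\,dr .
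\end{align*}
The right side is holomorphic for $\Re z>d+1-k$. As $k$ is arbitrary, $F_\sigma$ extends holomorphically to $\C\times\Sigma$.

Put $h_0=\sum_{\Re\lambda=0}m_\sigma(\lambda)$. The first two Taylor coefficients of \eqref{hur} at $z=0$ give
\begin{equation}\label{prod}
F_\sigma(0,s)=-h_0,\qquad
Z(s;\sigma)=e^{-\partial_zF_\sigma(0,s)}\prod_{\Re\lambda=0}(s+i\lambda)^{m_\sigma(\lambda)}.
\end{equation}
These identities hold for $\Re s>b$, and hence on all of $\Sigma$.

Let $\Phi(z)=F_{w\sigma}(z,0)-F_\sigma(z,0)$, an entire function. Apply \eqref{prod} to $(s,\sigma)$ and to $(-s,w\sigma)$. By \eqref{sym}, the number $h_0$ is the same for both, and the two finite products differ by the factor $(-1)^{h_0}=(-1)^{h(\sigma)}$. Letting $s\to0$ in \eqref{FEbeta}, we find
\[
\Phi(0)=0,\qquad\beta_\sigma=(-1)^{h(\sigma)}e^{\Phi'(0)}.
\]
Finally, for $\Re\lambda>0$ we have $(\pm i\lambda)^{-z}=e^{\mp\pi iz/2}\lambda^{-z}$, and so
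\begin{align*}
\Phi(z)&=\sum_{\Re\lambda>0}\big(m_\sigma(\lambda)-m_\sigma(-\lambda)\big)\big((-i\lambda)^{-z}-(i\lambda)^{-z}\big)\\
&=2i\sin(\pi z/2)\,\eta(z,\Ds(\sigma)).
\end{align*}
Thus the eta function is meromorphic. It is regular at $0$ because $\Phi(0)=0$, and $\Phi'(0)=\pi i\,\eta(0,\Ds(\sigma))$.
\end{proof}

Multiplying \eqref{FEb} at $s$ and at $-s$ shows that the super zeta function $Z^s(s;\sigma)=Z(s;\sigma)/Z(s;w\sigma)$ satisfies
\[
Z^s(s;\sigma)Z^s(-s;\sigma)=e^{2\pi i\,\eta(0,\Ds(\sigma))}.
\]
Letting $s\to0$ in \eqref{FEb} gives $Z^s(0;\sigma)=(-1)^{h(\sigma)-m_\sigma(0)}e^{\pi i\,\eta(0,\Ds(\sigma))}$.

\medskip\noindent\textbf{Remark:}
The signs in the last formula, in \eqref{FEb} and in \eqref{FER} below do not appear in \cite{Sp2}. They can be non-trivial. For example, let $d=3$, let $\chi$ be trivial and let $\nu_\sigma=1$. Then $\Ds(\sigma)^2$ is the Hodge Laplacian on $\Lambda^0\oplus\Lambda^1$, so $h(\sigma)=1+b_1(X)$. The signs do not affect the three results stated in the introduction.

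\section{Functional equations for the Ruelle zeta function}

The following identity is obtained in \cite{BO} from the Euler characteristic of a flag manifold. A degree count suffices.

\begin{lem}\label{poly}
For every $\sigma$,
\[
-2\pi v\sum_{p=0}^{2n}(-1)^p\int_0^{s+n-p}P_{\sigma_p\otimes\sigma}(r)\,dr=C_\sigma s .
\]
\end{lem}

\begin{proof}
The left side vanishes at $s=0$, by the symmetry $p\leftrightarrow 2n-p$. So it is enough to show, for irreducible $\sigma$, that
\[
f_\sigma(s):=\sum_p(-1)^pQ_{\sigma_p\otimes\sigma}(s+n-p)=(d+1)\dim V_\sigma .
\]
The polynomial $W(x_0,\cdot)$ is alternating under the Weyl group of $M$. Hence Weyl's character formula gives $Q_{\sigma_p\otimes\sigma}(z)=\sum_\mu W(z,\nu_\sigma+\rho_{\mathfrak m}+\mu)$, summed over the weights $\mu$ of $\sigma_p$ with multiplicity. Since $\sigma_p=\Lambda^p\sigma_1$, we obtain
\[
f_\sigma(s)=(\Delta W)(s+n,\nu_\sigma+\rho_{\mathfrak m}),\qquad\Delta=\prod_\alpha\big(1-T_{(-1,\alpha)}\big),
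\]
where $\alpha$ runs over the $2n$ weights of $\sigma_1$ and $T_y$ is translation by $y$.

The polynomial $\Delta W$ is again alternating, so it is divisible by $\prod_{1\le j<k\le n}(x_j^2-x_k^2)$. Its degree is at most $n(n+1)-2n$, which is the degree of this product. So the quotient is constant. By Weyl's dimension formula, $f_\sigma(s)/\dim V_\sigma$ depends neither on $s$ nor on $\sigma$.

Take $s=0$ and $\sigma$ trivial. For $p<n$, the vector $\nu_{\sigma_p}+\rho_{\mathfrak m}$ is $(n,\dots,1,0)$ with the entry $n-p$ removed. Hence $Q_{\sigma_p}(n-p)=(-1)^p$, and the terms $p$ and $2n-p$ each contribute $1$. The two constituents of $\sigma_n$ correspond to $(n,\dots,2,\pm1)$, and each also contributes $1$. The total is $2n+2=d+1$.
\end{proof}

\begin{thm}
For every $\sigma$,
\begin{equation}\label{FER}
\frac{R(s;\sigma)}{R(-s;w\sigma)}=(-1)^{\sum_ph(\sigma_p\otimes\sigma)}\,e^{\pi i\,\eta(\widetilde{\Ds(\sigma)})}\,e^{2C_\sigma s}.
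\end{equation}
If $w\sigma\cong\sigma$, the right side is $e^{2C_\sigma s}$.
\end{thm}

\begin{proof}
Since $w\sigma_p\cong\sigma_p$, the two forms of \eqref{RZ} give
\[
\frac{R(s;\sigma)}{R(-s;w\sigma)}=\prod_{p=0}^{2n}\bigg(\frac{Z(s+n-p;\sigma_p\otimes\sigma)}{Z(-s-n+p;w(\sigma_p\otimes\sigma))}\bigg)^{(-1)^p}.
\]
Apply \eqref{FEb} to each factor, or \eqref{FE} if $w\sigma\cong\sigma$, and then use Lemma \ref{poly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Multiply \eqref{FER} at $s$ by \eqref{FER} at $-s$.
\end{proof}

\noindent\textbf{Remark:}
In case (b), \cite{Sp2} also describes $\widetilde{\Ds(\sigma)}$ as $\Ds(\sigma)$ twisted by the virtual bundle $\sum_{k<d}(-1)^k(d-k)\Lambda^kT^*X$. This description gives the same number as \eqref{etatilde}. Indeed, $\Lambda^k\C^d|_M=\sigma_k+\sigma_{k-1}$, so the fibre of this bundle restricts to $\sum_p(-1)^p\sigma_p$. The map $\tau\mapsto(S^+-S^-)\otimes\tau$ is injective on virtual representations of $\Spin(d)$ \cite[Proposition 1.1]{BO}. Hence both numbers are the same integer combination of the $\eta(0,(D_\tau)^\sharp_\chi)$.

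\section{The determinant formula}

Let $w\sigma\cong\sigma$, and let $m(\mu)$ be the graded multiplicity of $\mu$ for $\As(\sigma)$. For real $s>b$ and large $\Re z$ put
\[
\zeta(z,s)=\sum_\mu m(\mu)(\mu+s^2)^{-z}=\frac12\sum_\lambda m_\sigma(\lambda)(\lambda^2+s^2)^{-z}.
\]
The graded determinant is $\detg(\As(\sigma)+s^2)=\exp(-\partial_z\zeta(0,s))$. For other values of $s$ it is defined by analytic continuation. The next proof provides both continuations.

\begin{thm}\label{det}
If $w\sigma\cong\sigma$, then
\[
Z(s;\sigma)=\detg\big(\As(\sigma)+s^2\big)\exp\Big(-2\pi v\int_0^sP_\sigma(r)\,dr\Big).
\]
\end{thm}

\begin{proof}
Let $s>b$ and $\Re z>d+2$. The convolution $\varphi$ of $t_+^{z-1}e^{-st}/\Gamma(z)$ with its reflection is admissible, and
\[
\widehat\varphi(\lambda)=(\lambda^2+s^2)^{-z}=\frac1{\Gamma(z)}\int_0^\infty r^{z-1}e^{-r(\lambda^2+s^2)}\,dr .
\]
We invert the Fourier transform of the Gaussian and apply \eqref{TF}, using $a_{w\sigma}=a_\sigma$:
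\begin{align*}
\zeta(z,s)={}&v\int_\R P_\sigma(i\lambda)(\lambda^2+s^2)^{-z}\,d\lambda\\
&+\frac1{\Gamma(z)}\sum_{[\gamma]}a_\sigma(\gamma)\int_0^\infty r^{z-1}\frac{e^{-rs^2-l(\gamma)^2/4r}}{\sqrt{4\pi r}}\,dr .
\end{align*}
The second term is entire in $z$, because for $l\ge l_0$
\[
rs^2+\frac{l^2}{4r}\ge bl+\Big(1-\frac bs\Big)\Big(rs^2+\frac{l_0^2}{4r}\Big).
\]
At $z=0$ the integral over $r$ equals $e^{-sl(\gamma)}/l(\gamma)$. So the second term has derivative $-\log Z(s;\sigma)$ at $z=0$.

For the first term, Euler's beta integral and the reflection formula give
\begin{align*}
\int_\R(i\lambda)^{2k}(\lambda^2+s^2)^{-z}\,d\lambda
&=(-1)^ks^{2k+1-2z}\,\frac{\Gamma(k+\frac12)\Gamma(z-k-\frac12)}{\Gamma(z)}\\
&=-2\pi\frac{s^{2k+1}}{2k+1}\,z+O(z^2).
\end{align*}
Therefore $-\partial_z\zeta(0,s)=\log Z(s;\sigma)+2\pi v\int_0^sP_\sigma(r)\,dr$. This proves the formula for $s>b$, and Lemma \ref{logder} continues it to $\C$.
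\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Each $\sigma_p\otimes\sigma$ is $w$-invariant. Insert Theorem \ref{det} into the second product in \eqref{RZ}. By Lemma \ref{poly}, the exponential factors multiply to $e^{C_\sigma s}$.
\end{proof}

\end{document}
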